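\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\mbe}{\mathbf{e}}
\newcommand{\mbh}{\mathbf{h}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ot}{\otimes}

\title[Quasi-finite representations of matrix Lie algebras]{Quasi-finite representations of matrix Lie algebras over Cherednik algebras and other graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

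\begin{abstract}
We classify the irreducible quasi-finite representations of $\gl_n(\sH_{t,\mathbf c})$, $n\ge 2$, which are neither of highest nor of lowest weight. Here $\sH_{t,\mathbf c}$ is a rational Cherednik algebra of any rank and with any parameters, $t=0$ included. In rank one we obtain the list of all irreducible quasi-finite modules. These results come from a structure theorem for $\gl_n(R)$, where $R$ is an arbitrary finitely generated $\Z$-graded algebra. Its main ingredient is that every irreducible module with finitely many weights arises from a Schur-Weyl construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quasi-finite modules, that is, graded modules with finite dimensional pieces, were introduced by Kac and Radul \cite{KaRa} for the Lie algebra of differential operators on the circle. Their highest weight theory was extended to matrix differential operators in \cite{BKLY}. Guay, Hernandez and Loktev extended it to $\gl_n(\sH_{1,\mathbf c}(\Gamma))$, where $\sH_{t,\mathbf c}(\Gamma)$ is the rational Cherednik algebra of a cyclic group: \cite[theorem 7.9]{GHL} is a criterion for an irreducible highest weight module to be quasi-finite.

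In this paper we drop both the highest weight assumption and the condition $t\neq 0$, and we find all irreducible quasi-finite modules over $\gl_n(\sH_{t,\mathbf c}(\Gamma))$ for $n\ge2$ (theorem \ref{rankone}). Besides highest and lowest weight modules, there are three families:
\begin{itemize}
\item for $t\neq0$, tensor products of a finite dimensional module with $\C^n\ot V$ or its dual, where $V$ is an irreducible module over the Cherednik algebra;
\item for $t=0$, loop modules;
\item for $n=2$ and special parameters, tensor products of a finite dimensional module with a dense $\fsl_2$-module.
\end{itemize}
The same three families exhaust the remaining modules for Cherednik algebras of any rank. In fact our main result, theorem \ref{main}, concerns $\gl_n(R)$ and its standard central extensions for every finitely generated $\Z$-graded algebra $R$. It gives an explicit list as soon as the grading of $R$ is inner or $R$ satisfies a polynomial identity.

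Theorems of this kind go back to Chari and Pressley \cite{Ch,ChPr} for integrable modules over affine Lie algebras, and to Mathieu \cite{Ma} for the Virasoro algebra. The closest to ours are those of Su \cite{Su1,Su2} for scalar and matrix differential operators on $\C^\times$; see \cite{SuXi,Wp} for the subalgebras $W_\infty$ and $W_{\infty,p}$. Our arguments need no Virasoro or affine subalgebra, and they allow $R$ to have finite dimensional representations, as it does for $t=0$ and for special $\mathbf c$. We borrow from \cite{Ma} the idea that a vector killed by a few consecutive degrees is killed by almost all higher ones. We borrow from Fernando \cite{Fe} the division of root vectors into injective and locally nilpotent ones.

The proof has two parts. We show that a quasi-finite module which is unbounded in both directions has, with few exceptions, finitely many $\fsl_n$-weights. We also describe all irreducible modules with finitely many weights, with no grading or finiteness of multiplicities (theorem \ref{SWthm}). The description uses the Schur-Weyl functor of Feigin and Loktev \cite{FeLo,Lo}. The reduction of such modules to their top weight space is due to Seligman \cite{Se} and to Manning, Neher and Salmasian \cite{MNS}, who related certain highest weights to symmetric powers of $R$. These symmetric powers also occur in the recent work \cite{QT} on quantum tori. Theorem \ref{SWthm} also settles a question of \cite[section 7]{GHL} about irreducible integrable modules in category $\mathcal O$, when integrability is taken in the strong sense of \cite[definition 5.5]{GHL}.

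Section \ref{general} contains definitions and examples. Section \ref{integ} treats modules with finitely many weights, and section \ref{qf} proves the main theorem. In section \ref{cher} we specialize to rank one, where we also add a condition missing from the statement of \cite[theorem 7.9]{GHL}. Section \ref{further} shows that the explicit list fails for some algebras $R$ of exponential growth.

\section{Matrix Lie algebras over graded rings}\label{general}

\subsection{Definitions and first properties}

Throughout, $n\ge2$ and $R$ is a unital associative $\C$-algebra of at most countable dimension. Thus all irreducible ungraded modules below have only scalar endomorphisms, and the density theorem applies over $\C$.

We denote by $\g$ either $\gl_n(R)$ or a central extension $\gl_n(R)\oplus\C K$ with bracket
\[ [E_{ij}(a),E_{kl}(b)]=\delta_{jk}E_{il}(ab)-\delta_{il}E_{kj}(ba)+\delta_{jk}\delta_{il}\,\kappa(a,b)K. \]
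Here $\kappa$ is a skew form with $\kappa(ab,c)+\kappa(bc,a)+\kappa(ca,b)=0$; in particular $\kappa(1,\cdot)=0$. We set $\phi_i(a)=E_{ii}(a)$ and reserve the notation $E_{ij}$ for $i\ne j$. Weights refer to the diagonal Cartan subalgebra of $\fsl_n(\C)$.

\begin{lemma}\label{ideal}
For a $\g$-module $M$, the set $I_M=\{r\in R\mid E_{ij}(r)M=0\}$ is a two-sided ideal independent of $(i,j)$. For $r\in I_M$, all the $\phi_i(r)$ act by the same operator, and it commutes with $\g$.
\end{lemma}

\begin{proof}
For the first claim, take brackets with $\phi_i(a)$, $\phi_j(a)$ and $\fsl_n(\C)$. For $r\in I_M$, the element $\phi_i(r)-\phi_j(r)=[E_{ij}(r),E_{ji}(1)]$ acts by zero. The common operator commutes with $\phi_k(R)$, as one sees by taking $i\neq k$. Its bracket with $E_{kl}(R)$ lies in $E_{kl}(I_M)$.
\end{proof}

When $R=\bigoplus_k R_k$ is $\Z$-graded, we assume that $\kappa$ has degree zero. As in \cite{GHL}, we give $\g$ the principal grading: for $r\in R_k$,
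\[ \deg E_{ij}(r)=nk+j-i,\qquad \deg\phi_i(r)=nk. \]

\begin{definition}
A graded $\g$-module $M=\bigoplus_kM_k$ is quasi-finite if every $M_k$ is finite dimensional. It is irreducible if it is non-zero and has no proper non-zero graded submodule. An irreducible graded module is of highest (resp. lowest) weight if its degrees are bounded above (resp. below). A graded space is two-sided if its degrees are unbounded in both directions.
\end{definition}

Graded modules are considered up to a shift of degrees.

\subsection{Examples of representations}\label{examples}

\emph{Finite dimensional modules.} The letter $F$ always denotes a finite dimensional irreducible $\g$-module. Solvable ideals of the image of $\g$ act on $F$ by scalars. Hence $R/I_F$ is semisimple, say $R/I_F=\prod_V\End(V)$. Up to a character of $\g$, the module $F$ is then pulled back from an irreducible module over $\bigoplus_V\gl(\C^n\ot V)$.

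\emph{Loop modules.} Let $x\in\g_k$ act on $F\ot\C[\tau^{\pm1}]$ by $x\ot\tau^k$. A loop module is an infinite dimensional irreducible graded submodule of such a module.

\emph{Schur-Weyl modules.} Set $R^{p,q}=R^{\ot p}\ot(R^{op})^{\ot q}$ and $G=S_p\times S_q$. Write $a^{(k)}$ for $a$ placed in the $k$-th factor. For a module $X$ over $R^{p,q}\rtimes G$, put
\[ \SW(X)=\big((\C^n)^{\ot p}\ot(\C^{n*})^{\ot q}\ot X\big)^G. \]
The element $m\ot a$, $m\in\gl_n(\C)$, acts by $\sum_k m^{(k)}\ot a^{(k)}$, and $K$ acts by zero. The top weight space is $X^G$. On it, $\phi_1(a)$ acts by $\sum_{k\le p}a^{(k)}$, $\phi_n(a)$ acts by $-\sum_{k>p}a^{(k)}$, and the other $\phi_i$ act by zero. For $p+q=1$ we get $\C^n\ot V$ and $\C^{n*}\ot W$, where $V$ is a left and $W$ a right $R$-module.

\emph{Dense modules.} Let $n=2$ and let $\epsilon:R\to\C$ be a graded algebra homomorphism. We write $\mathcal D_\epsilon$ for the pull-back along $\g\to\gl_2\to\fsl_2$ of any irreducible weight $\fsl_2$-module on which both root vectors are injective.

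\begin{lemma}\label{irr}
If $V$ and $W$ are irreducible and infinite dimensional, then $F\ot(\C^n\ot V)$ and $F\ot(\C^{n*}\ot W)$ are irreducible. So is $F\ot\mathcal D_\epsilon$ if $\epsilon(I_F)\neq0$.
\end{lemma}

\begin{proof}
The ideal $I_F$ has finite codimension, so $I_FV=V$ and $I_F^2$ acts densely on $V$. The elements of the $E_{ij}(I_F)$ kill $F$. On $\C^n\ot V$ they generate an associative algebra containing the image of $M_n(I_F^2)$, which is dense. Every submodule is therefore of the form $F'\ot(\C^n\ot V)$, and $F'$ must be $\g$-stable. The other two cases are proved in the same way.
\end{proof}

\begin{lemma}\label{loop}
Let $M$ be irreducible and quasi-finite. If $M$ has a non-zero endomorphism of non-zero degree, it is a loop module. Otherwise it is irreducible as an ungraded module.
\end{lemma}

\begin{proof}
Such an endomorphism $\theta$ is invertible, and $M$ is free of finite rank over $\C[\theta^{\pm1}]$. Let $F$ be an irreducible quotient of $M/(\theta-1)M$. The map $m\mapsto\bar m\ot\tau^{\deg m}$ is a non-zero graded homomorphism to $F\ot\C[\tau^{\pm1}]$, so it is injective. If there is no such $\theta$, all homogeneous endomorphisms are scalars. The graded density theorem then shows that $U(\g)$ acts densely on $M$.
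\end{proof}

\section{Integrable representations}\label{integ}

No grading is used in this section. Following \cite{FeLo} and \cite[definition 5.5]{GHL}, we call a module \emph{integrable} if it is the sum of finitely many weight spaces, which may be infinite dimensional.

If $M$ is irreducible and integrable, its top weight space $T_M$ is killed by $E_{ij}(R)$ for $i<j$. By the PBW theorem, $T_M$ is irreducible over the zero weight subalgebra of $\g$ and determines $M$. Moreover, $M$ is a subquotient of any module with the same top weight space.

\subsection{Multiplicative polynomial maps}

Let $\Lambda$ be an algebra and $\sS^m\Lambda=(\Lambda^{\ot m})^{S_m}$. This algebra is spanned by the elements $a^{\ot m}$. A homogeneous polynomial map $P$ of degree $m$ from $\Lambda$ to an algebra has the form $P(a)=\rho(a^{\ot m})$ for a unique linear map $\rho$. We call $P$ multiplicative if $P(1)=1$ and $P(ab)=P(a)P(b)$, that is, if $\rho$ is an algebra homomorphism.

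We need two classical results.
\begin{enumerate}
\item[(A)] A multiplicative homogeneous polynomial $\Lambda\to\C$ is the determinant of a finite dimensional semisimple representation of $\Lambda$ (Procesi; see \cite[theorem 2.12]{Che}).
\item[(B)] A non-unital $\C$-algebra satisfying the identity $x^m=0$ is nilpotent (Nagata-Higman \cite{Hi}).
\end{enumerate}

\begin{lemma}\label{finite}
Let $X$ be a module over $\Lambda^{\ot m}\rtimes S_m$, let $Y\subset X^{S_m}$ be stable under $\sS^m\Lambda$, and set $P(a)=a^{\ot m}|_Y$. Suppose that $P(a)Q(a)=\eta(a)\,\mathrm{id}_Y$, where $Q$ is a polynomial map and $\eta$ is a scalar multiplicative homogeneous polynomial. Then there is an ideal $I$, with $\Lambda/I$ finite dimensional and semisimple, such that $(I^N)^{(k)}Y=0$ for some $N$ and all $k$.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of the representation attached to $\eta$ by (A), and let $r\in I$. Then $\eta(1+sr)=1$. So the inverse of $\prod_k(1+sr^{(k)})$ on $Y$ is a polynomial in $s$ of degree at most $e=\deg Q$. This says that the complete symmetric polynomials $h_j(r^{(1)},\dots,r^{(m)})$ kill $Y$ for $j>e$. With $\sigma_i$ the elementary symmetric polynomials, we have
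\[ z_1^{e+m}=\sum_{i=0}^{m-1}(-1)^i\sigma_i(z_2,\dots,z_m)\,h_{e+m-i}(z_1,\dots,z_m). \]
Hence $r^{e+m}$ lies in the left ideal $J=\{a\mid a^{(1)}Y=0\}$. Since $[x,a]^{(1)}=[\sum_kx^{(k)},a^{(1)}]$, this ideal is stable under commutators, so it is two-sided. By (B), $I^N\subset J$ for some $N$. The other values of $k$ follow by symmetry.
\end{proof}

\subsection{Integrable modules and the Schur-Weyl construction}

\begin{theorem}\label{SWthm}
Let $M$ be an irreducible integrable $\g$-module. There exist a finite dimensional irreducible $\g$-module $F$, integers $p,q\ge0$ and an irreducible $R^{p,q}\rtimes G$-module $X$ such that $T_M\cong T_F\ot X^G$. In particular, $M$ is a subquotient of $F\ot\SW(X)$.
\end{theorem}

\begin{proof}
Write $T=T_M$. Let $U_i\subset\End(T)$ be the unital algebra generated by $\phi_i(R)$. These algebras commute with each other, and together they act densely on $T$.

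\emph{Step 1: the map $U_i\ot U_{i+1}\to\End(T)$ is injective.} Let $\sum_ku_k\ot u_k'$ be a non-zero element of the kernel, of minimal length. For $z\in U_i$, the element $\sum_k(u_1zu_k-u_kzu_1)\ot u'_k$ is shorter and lies in the kernel. Hence $u_1zu_k=u_kzu_1$. This identity extends to $z\in U_1\cdots U_n$, and by density to all $z\in\End(T)$. So each $u_k$ is proportional to $u_1$, and the length is one. But $u_1u_1'=0$ gives in the same way $u_1zu_1'=0$ for all $z$, which is absurd.

\emph{Step 2: a polynomial map of rank one.} Fix $i<n$, and let $\ell$ be the eigenvalue of $\phi_i(1)-\phi_{i+1}(1)$ on $T$. Set
\[ \Delta(a)=\frac{1}{(\ell!)^2}\,E_{i,i+1}(a)^\ell E_{i+1,i}(1)^\ell\big|_T. \]
This is a homogeneous polynomial map of degree $\ell$ with $\Delta(1)=1$. By the PBW theorem and step 1, it takes values in $U_i\ot U_{i+1}$.

For a polynomial map $P$, put $(\partial_xP)(a)=\frac{d}{ds}P(a+sxa)|_{s=0}$. On $T$, the operator $E_{i+1,i}(1)^\ell/\ell!$ agrees up to sign with the standard lift to $SL_n$ of the transposition $(i,i+1)$. This lift exchanges $\phi_i$ and $\phi_{i+1}$. Therefore
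\begin{equation}\label{ode}
\partial_x\Delta=\phi_i(x)\Delta-\Delta\,\phi_{i+1}(x).
\end{equation}
Integrating this equation gives $\Delta(e^y)=e^{\phi_i(y)}\ot e^{-\phi_{i+1}(y)}$ for $y\in sR[[s]]$. Take $y=\log(1+sx)$. The $2\times2$ minors of the tensor $\Delta(1+sx)$ then vanish identically in $s$. So $\Delta(a)$ has rank at most one for every $a$.

\emph{Step 3: factorization.} Let $L\ni1$ be a finite dimensional subspace of $R$. As $\C[L]$ is factorial, we can write uniquely $\Delta|_L=\delta\cdot P\ot Q$ with the following properties: $\delta$ is a scalar polynomial, the coordinates of $P$ have no common factor, neither do those of $Q$, and all three take the value $1$ at $a=1$. The three factors are homogeneous.

When $L$ is enlarged, the new $P$ and $Q$ restrict to polynomial multiples of the old ones. Their degrees are at most $\ell$, so the factorizations are compatible for large $L$. They glue to a factorization $\Delta=\delta_i\cdot P_i\ot Q_{i+1}$ on $R$.

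Substitute this in \eqref{ode}. Wherever $\Delta\neq0$, the map $\partial_xP_i-\phi_i(x)P_i$ is proportional to $P_i$. The ratio is a polynomial on each large $L$, because the coordinates of $P_i$ have no common factor. It is constant by homogeneity. The same reasoning applies to $Q_{i+1}$. We obtain linear forms $\chi_i,\chi'_{i+1}$ on $R$ with
\begin{gather*}
\partial_xP_i=(\phi_i(x)-\chi_i(x))P_i,\qquad \partial_xQ_{i+1}=Q_{i+1}(\chi'_{i+1}(x)-\phi_{i+1}(x)),\\
\partial_x\delta_i=(\chi_i(x)-\chi'_{i+1}(x))\delta_i.
\end{gather*}
Integrating as before, we get $P_i(e^ya)=e^{\phi_i(y)-\chi_i(y)}P_i(a)=P_i(e^y)P_i(a)$. Hence $P_i$ is multiplicative. Likewise $\delta_i$ is multiplicative, and $Q_{i+1}$ is multiplicative on $R^{op}$.

Consequently, for $i<n$, the algebra $U_i$ is a quotient of $\sS^{\deg P_i}R$, with $\sum_kx^{(k)}\mapsto\phi_i(x)-\chi_i(x)$. For $i>1$, it is a quotient of $\sS^{\deg Q_i}R^{op}$, with $\sum_kx^{(k)}\mapsto\chi_i'(x)-\phi_i(x)$.

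In particular, $\phi_1-\chi_1$ is a Lie algebra homomorphism, so $\chi_1([x,y])+\kappa(x,y)K=0$ on $M$. Thus $\g$ has a character which sends every $\phi_i(x)$ to $\chi_1(x)$ and $K$ to its value on $M$. After twisting by its inverse, we may assume that $\chi_1=0$ and $K=0$.

\emph{Step 4: the middle factors.} Let $1<i<n$ and $m=\deg P_i$. We have $P_i(e^y)Q_i(e^y)=e^{\chi'_i(y)-\chi_i(y)}$. So $\eta_i=P_iQ_i$ is scalar valued, and it is then multiplicative.

Recall that, for an idempotent $e$ of an algebra $B$, every irreducible $eBe$-module is $eX'$ for an irreducible $B$-module $X'$. Hence $T=X'^{S_m}$ for an irreducible module $X'$ over $(R^{\ot m}\rtimes S_m)\ot\bigotimes_{j\neq i}U_j$. Apply lemma \ref{finite} with $Y=T$. The ideal generated by the $I^{(k)}$ acts nilpotently on $X'$, so it acts by zero. Thus $U_i$ is a quotient of the semisimple algebra $\sS^m(R/I)$. Its center is $\C$, so $U_i=\End(T_i)$ with $T_i$ finite dimensional.

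It follows that $T=T_2\ot\cdots\ot T_{n-1}\ot T'$, where $T'$ is irreducible over $\sS^pR\ot\sS^qR^{op}$, with $p=\deg P_1$ and $q=\deg Q_n$. As above, $T'=X^G$ for an irreducible $R^{p,q}\rtimes G$-module $X$.

\emph{Step 5: construction of $F$.} By (A) and step 4, there is a finite dimensional quotient $\prod_V\End(V)$ of $R$ through which all the $\delta_i$ factor, as well as $\eta_i$, $P_i$ and $Q_i$ for $1<i<n$. The forms $\chi_i-\chi'_{i+1}$ and $\chi'_i-\chi_i$ are the differentials of $\delta_i$ and $\eta_i$ at $1$. So all the $\chi_i,\chi_i'$ are integral combinations of the traces $\mathrm{tr}_V$.

Hence the representations $\chi_1,T_2,\dots,T_{n-1},\chi'_n$ of the Lie algebra $R$ integrate to irreducible rational representations $\pi_1,\dots,\pi_n$ of $\prod_VGL(V)$. The map $a\mapsto\pi_i(a)\ot\pi_{i+1}(a)^{-1}$ equals $\delta_iP_i\ot Q_{i+1}$, with $P_1$ and $Q_n$ omitted. It is therefore polynomial. Restrict it to a maximal torus of $GL(V)$. We find that every entry of the highest weight of $\pi_i$ is at least every entry of the highest weight of $\pi_{i+1}$.

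The concatenation of these $n$ weights is thus dominant for $GL(\C^n\ot V)$. Let $F$ be the tensor product over $V$ of the corresponding irreducible modules. Then $T_F=\pi_1\ot\cdots\ot\pi_n$, and $T\cong T_F\ot X^G$.
\end{proof}

\section{Quasi-finite representations}\label{qf}

From now on, $R$ is $\Z$-graded and finitely generated. We fix $\beta\ge1$ such that $R$ is generated in degrees between $-\beta$ and $\beta$, and we set $w=3n(\beta+1)$. Reversing the grading of $R$ and the order of $1,\dots,n$ reverses the grading of $\g$. So each statement below has a mirror image.

\subsection{Smooth modules}

Put $\mathfrak k_l=[\g_{\ge l},\g_{\ge l}]$. We call a module \emph{positively smooth} if each vector is killed by some $\mathfrak k_l$. Negatively smooth modules are defined symmetrically.

A word of large degree in the generators is a product of two words of large degree, and $E_{ij}(ab)=[\phi_i(a),E_{ij}(b)]$. Hence $\mathfrak k_l$ contains $E_{ij}(R_m)$ for all large $m$.

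\begin{lemma}\label{window}
Let $M$ be an irreducible graded module. Suppose that a non-zero homogeneous vector $v$ is killed by $\g_k,\dots,\g_{k+w}$ for some $k>0$. Then $M$ is positively smooth.
\end{lemma}

\begin{proof}
The annihilator $\mathfrak a$ of $v$ in $\g$ contains all matrices with entries in $R_{k'},\dots,R_{k'+3\beta}$, for some $k'>0$. Consider a word of large degree $m$. Choose $N$ with $k'+\beta\le m/N\le k'+2\beta$. Cut the word where its partial degree first reaches $jm/N$, for $0<j<N$. All the pieces have degree between $k'$ and $k'+3\beta$. It follows that $E_{ij}(R_m)\subset\mathfrak a$ for all large $m$.

For $a,b,c$ of large degree, the Jacobi identity now shows that
\[ [\phi_i(ab),\phi_i(c)]=\big[[E_{ij}(a),E_{ji}(b)],\phi_i(c)\big] \]
lies in $\mathfrak a$. So $\mathfrak k_l\subset\mathfrak a$ for large $l$. Since $[\g_j,\mathfrak k_l]\subset\mathfrak k_{l-|j|}$, the vectors killed by some $\mathfrak k_l$ form a graded submodule, which must be $M$.
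\end{proof}

\subsection{Weights of two-sided modules}

We say that $E_{ij}(R)$ is \emph{nilpotent on $v$} if, for some $m$, all products of $m$ elements of $E_{ij}(R)$ kill $v$. The space $E_{ij}(R)$ is abelian and $(\mathrm{ad}\,E_{ij}(R))^3=0$. This gives the following rule.
\begin{itemize}
\item[$(*)$] If all products of $m$ elements of a subspace of $E_{ij}(R)$ kill $v$, then all products of $m+2$ of them kill $\g v$.
\end{itemize}

Let $M$ be irreducible and quasi-finite; it is then a weight module. By $(*)$, if $E_{ij}(R)$ is nilpotent on one non-zero vector, it is nilpotent on every vector. Similarly, each homogeneous $E_{ij}(r)$ is either injective or locally nilpotent.

Suppose that $E_{ij}(R)$ is nilpotent on every vector, for all roots of some positive system. Taking invariants one root at a time, by decreasing height, we find a vector killed by all these spaces. So the weights of $M$ are bounded above for this positive system. In particular, if all the $E_{ij}(R)$ are nilpotent on every vector, then $M$ is integrable.

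\begin{proposition}\label{weights}
Let $M$ be a two-sided irreducible quasi-finite module which is not a loop module. Then either $M$ is integrable, or $n=2$ and $M\cong F\ot\mathcal D_\epsilon$ with $F$ graded and $\epsilon(I_F)\ne0$.
\end{proposition}

\begin{proof}
\emph{Step 1: if $M$ is not negatively smooth, it is integrable.} By lemma \ref{window}, for $k>w$ and $0\neq v\in M_k$, the space $\g v$ meets $Y=M_0\oplus\cdots\oplus M_w$ non-trivially. Hence $M_{\ge0}$ has finitely many weights. Fix $i\ne j$. There is then an $m$ such that any product of $m$ homogeneous elements of $E_{ij}(R)$ is zero as a map between pieces of non-negative degree.

Let $Y_b\subset Y$ consist of the vectors killed by all products of $m+2$ elements of $E_{ij}(R)$ with degrees in $[-b,b]$. As $M$ is two-sided, we can choose $0\neq v\in M_k$ with $k>\max(w,mb)$. By $(*)$, $Y_b$ contains $\g v\cap Y\neq0$. The $Y_b$ decrease with $b$, and $Y$ is finite dimensional. So they have a common non-zero vector, and $E_{ij}(R)$ is nilpotent on it. Thus $M$ is integrable.

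We may now assume that $M$ is smooth in both directions and not integrable.

\emph{Step 2: the support lies on finitely many lines.} By the support we mean the set of pairs (weight, degree) occurring in $M$. By smoothness, every $E_{ij}(R)v$ is finite dimensional. So $E_{ij}(R)$ is nilpotent on every vector as soon as its homogeneous elements are locally nilpotent. Therefore some homogeneous $x=E_{ij}(r)$ is injective. Its degree is non-zero; say it is negative. Put $\gamma=(\varepsilon_i-\varepsilon_j,\deg x)$.

Applying powers of $x$, we see that the support of $M_{\ge0}$ lies on finitely many lines parallel to $\gamma$. Any homogeneous root vector whose (weight, degree) is not parallel to $\gamma$ is nilpotent on vectors of high degree, so it is locally nilpotent.

On the other hand, the weights of $M_k$ tend to infinity in the direction $\varepsilon_j-\varepsilon_i$ as $k\to+\infty$. They are thus not bounded above for a positive system containing this root. So some homogeneous element of $E_{ji}(R)$ is injective, and its (weight, degree) must be $-\gamma$.

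The whole support therefore lies on finitely many lines parallel to $\gamma$, and the dimensions of the $M_k$ are bounded. It follows that $\phi_1(a)$ is nilpotent on $M$ when $a$ has non-zero degree. It also follows that there is a $b$ with $\g_kM=0$ for $|k|>b$.

\emph{Step 3: $R/I_M$ is finite dimensional.} We may assume $M_0\ne0$. Let $I'$ be the space of $r$ such that all $E_{kl}(r)$ kill $M_{-3b},\dots,M_{3b}$. It is graded and of finite codimension. Put $I=RI'R$. Since
\[ E_{kl}(ara')=-[\phi_l(a'),[\phi_k(a),E_{kl}(r)]], \]
the spaces $E_{kl}(I)$ kill $M_{-b},\dots,M_b$. So $M_0$ is killed by the ideal of $\g$ spanned by the $E_{kl}(I)$ and the $[E_{kl}(I),E_{lk}(R)]$. This ideal then kills $M$, and $I\subset I_M$.

Let $\bar\g\subset\End(M)$ be spanned by the image of $\g$ and the scalars. By lemmas \ref{ideal} and \ref{loop}, $\bar\g$ is finite dimensional and $M$ is an irreducible ungraded $\bar\g$-module.

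\emph{Step 4: $R/I_M$ is semisimple.} Let $J/I_M$ be its radical, which is graded. The matrices with entries in $J$ and the scalars span a nilpotent ideal $\mathfrak a$ of $\bar\g$. A prime ideal of $U(\bar\g)$ meets $U(\mathfrak a)$ in a prime ideal, and prime ideals of $U(\mathfrak a)$ are completely prime \cite[3.3.4 and 3.7.2]{Di}. So the image of $U(\mathfrak a)$ in $\End(M)$ has no non-zero nilpotent element.

Let $a\in J$ be homogeneous. If $\deg a\ne0$, then $\phi_1(a)$ is nilpotent by step 2. If $\deg a=0$, then $\phi_1(a)$ is ad-nilpotent in $\bar\g$, so it has a single eigenvalue $c$ on $M$. The operator $\phi_1(a)-c$ is nilpotent because the $\dim M_k$ are bounded. In both cases $\phi_1(a)$ is a scalar. Hence $E_{12}(a)=[\phi_1(a),E_{12}(1)]$ acts by zero, and $J=I_M$.

\emph{Step 5: conclusion.} Write $R/I_M=\prod_V\End(V)$, with each $V$ graded. The radical of $\bar\g$ lies in degree zero and commutes with the Levi factor $\mathfrak s=\bigoplus_V\fsl(\C^n\ot V)$. It has a common eigenvector in $M_0$, so it acts by scalars. Thus $M$ is an irreducible weight module over $\mathfrak s$, for a Cartan subalgebra of degree zero.

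Since $M$ is two-sided, the PBW theorem gives an injective root vector of $\mathfrak s$ of positive degree, and one of negative degree. Their roots are opposite, say $\pm\alpha$; otherwise $M_0$ would have infinitely many weights. So the weights lie on finitely many lines parallel to $\alpha$.

For any root $\alpha'\neq\pm\alpha$, the root vectors of $\pm\alpha'$ are then nilpotent. The coroot of $\alpha'$ has finitely many eigenvalues, which forces $\alpha'$ to be orthogonal to $\alpha$. Hence $\alpha$ belongs to a factor $\fsl_2$ of $\mathfrak s$. This means that $n=2$ and that the corresponding $V$ is given by a homomorphism $\epsilon:R\to\C$. The other factors act locally finitely, so $M\cong F\ot\mathcal D_\epsilon$ as claimed.
\end{proof}

\subsection{The classification}

The grading of $R$ is \emph{inner} if some $\mbh\in R_0$ satisfies $[\mbh,r]=kr$ for all $r\in R_k$. We denote Schur functors by $\mathbb S_\mu$.

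\begin{lemma}\label{clifford}
Suppose that the grading is inner. Let $X$ be an irreducible $R^{p,q}\rtimes G$-module containing a finite dimensional irreducible $R_0^{p,q}$-submodule $Y_1\ot\cdots\ot Y_{p+q}$. Let $V_k$ be the irreducible graded left or right $R$-module with degree zero piece $Y_k$. Then $X$ is a finite sum of $G$-conjugates of $V_1\ot\cdots\ot V_{p+q}$, and
\[ X^G\cong\bigotimes_V\mathbb S_{\mu_V}(V)\ot\bigotimes_W\mathbb S_{\nu_W}(W). \]
Here $V$ (resp. $W$) runs over the distinct modules $V_k$ with $k\le p$ (resp. $k>p$), and $\mu_V,\nu_W$ are partitions of their multiplicities.
\end{lemma}

\begin{proof}
By Clifford theory, $X$ is a finite sum of conjugate irreducible $R^{p,q}$-modules. One of them, $N$, contains a copy of $\bigotimes Y_k$. The elements $\mbh^{(k)}$ act on this copy by scalars. Their eigenvalues therefore give a $\Z^{p+q}$-grading of $N$ with degree zero piece $\bigotimes Y_k$. An irreducible graded module is determined by one non-zero piece, so $N\cong\bigotimes V_k$.

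The stabilizer of $N$ in $G$ is a product of symmetric groups permuting equal factors. The module $X$ is induced from the tensor product of $N$ with an irreducible representation of this stabilizer. Taking invariants gives the formula.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a finitely generated $\Z$-graded algebra and let $n\ge2$. Let $M$ be an irreducible quasi-finite $\g$-module which is neither of highest nor of lowest weight.
\begin{enumerate}
\item $M$ is a loop module, a module $F\ot\mathcal D_\epsilon$, or one of the subquotients of $F\ot\SW(X)$ described in theorem \ref{SWthm}.
\item If $R$ satisfies a polynomial identity, $M$ is a loop module or a module $F\ot\mathcal D_\epsilon$.
\item If the grading of $R$ is inner, $M$ is isomorphic to
\[ F\ot(\C^n\ot V),\qquad F\ot(\C^{n*}\ot W)\qquad\text{or}\qquad F\ot\mathcal D_\epsilon, \]
where $F$ is graded and $V$ (resp. $W$) is a two-sided irreducible graded left (resp. right) $R$-module with finite dimensional pieces.
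\end{enumerate}
In $F\ot\mathcal D_\epsilon$ it is understood that $n=2$, that $F$ is graded and that $\epsilon(I_F)\ne0$. Conversely, all the modules listed in (2) and (3) are irreducible and quasi-finite.
\end{theorem}

\begin{proof}
Part (1) combines lemma \ref{loop}, proposition \ref{weights} and theorem \ref{SWthm}. The converse statement follows from lemma \ref{irr}.

(2) The algebra $R^{p,q}$ satisfies a polynomial identity by Regev's theorem. Its irreducible modules are then finite dimensional by Kaplansky's theorem (see \cite{Ro} for both). So $F\ot\SW(X)$ is finite dimensional, and the third case of (1) does not occur.

(3) Taking traces on a non-zero $M_k$ shows that $\kappa(\mbh,R_0)K$ acts by zero. So the grading of $M$ is given, up to a shift, by the eigenvalues of $\sum_i\phi_i(n\mbh-i)$. This element has finitely many eigenvalues on a loop module, so $M$ is not one. We may therefore assume that $T_M=T_F\ot X^G$.

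The operator $\sum_{k\le p}\mbh^{(k)}-\sum_{k>p}\mbh^{(k)}$ is diagonalizable on $X^G$, with finite dimensional eigenspaces. Let $Y$ be a non-zero eigenspace. It is stable under $\sS^pR_0$ and $\sS^qR_0^{op}$. Apply lemma \ref{finite} to each of these two actions, with $\eta=\det P$ and with $Q$ the adjugate of $P$. We obtain an ideal of finite codimension in $R_0^{p,q}$ which acts nilpotently on $R_0^{p,q}Y$. Hence $X$ contains a finite dimensional irreducible $R_0^{p,q}$-submodule, and lemma \ref{clifford} applies.

If $V$ is infinite dimensional, each set of $|\mu|$ distinct vectors in a homogeneous basis of $V$ contributes a non-zero vector to $\mathbb S_\mu(V)$. These vectors are linearly independent. Since $X^G$ has finite dimensional pieces, so do all the $V_k$. Also, the gaps between consecutive degrees of any $V_k$ are at most $\beta$.

The module $M$ is a two-sided subquotient of $F\ot\SW(X)$. So some $V_k$ is unbounded above, and some $V_{k'}$ is unbounded below. If two of the $p+q$ factors were infinite dimensional, we could choose $k\neq k'$. Pairing basis vectors of $V_k$ and $V_{k'}$ of nearly opposite degrees would then give infinitely many independent vectors of $X^G$ in a bounded range of degrees. This is impossible.

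So exactly one factor $V_k$ is infinite dimensional, and it is two-sided. Thus $T_M=T''\ot V_k$, where $T''$ is irreducible and is the top weight space of a finite dimensional module. We have $T''=T_{F'}$ for some finite dimensional irreducible $F'$. By lemma \ref{irr}, $M$ is $F'\ot(\C^n\ot V_k)$ if $k\le p$, and $F'\ot(\C^{n*}\ot V_k)$ if $k>p$.
\end{proof}

\begin{corollary}
Let $R=\sH_{t,\mathbf c}$ be the rational Cherednik algebra of any complex reflection group, with its Euler grading. The irreducible quasi-finite $\gl_n(R)$-modules are the quasi-finite highest and lowest weight modules, together with the modules of theorem \ref{main}(3) if $t\neq0$, and those of theorem \ref{main}(2) if $t=0$.
\end{corollary}

\begin{proof}
For $t\neq0$, the grading is given by the Euler element \cite{GGOR}. For $t=0$, the algebra is a finite module over its center \cite{EG}.
\end{proof}

Part (2) also applies to the rings $\C[u,v]^\Gamma$, $\C[u^{\pm1},v]\rtimes\Gamma$ and $\C[u^{\pm1},v^{\pm1}]\rtimes\Gamma$ of \cite{GHL}. Part (3) applies to their trigonometric Cherednik algebra when $t\ne0$.

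\section{Representations in rank one}\label{cher}

Let $\Gamma=\Z/d\Z$, with primitive idempotents $\mbe_l$, $l\in\Z/d\Z$. In the notation of \cite{GHL}, the algebra $\sH=\sH_{t,\mathbf c}(\Gamma)$ is generated by $\C[\Gamma]$, $u$ and $v$, with relations
\[ u\mbe_l=\mbe_{l+1}u,\qquad \mbe_lv=v\mbe_{l+1},\qquad vu-uv=t+\sum_l\tilde c_l(\mbe_l-\mbe_{l+1}). \]
It is graded by $\deg v=1$ and $\deg u=-1$. The element $\omega=-uv+\sum_l\tilde c_l\mbe_{l+1}$ satisfies $[\omega,r]=tkr$ for $r\in\sH_k$. We have $\sH_0=\C[\omega]\ot\C[\Gamma]$, and each $\sH_k$ is freely generated over $\sH_0$ by a power of $u$ or $v$. In this section $\g=\gl_n(\sH)$.

\subsection{Highest weight modules}

The subalgebra $\g_0$ is abelian, so the irreducible highest weight modules are the $L(\lambda)$ with $\lambda\in\g_0^*$. Set
\[ D_{i,l}(z)=\sum_{r\ge0}\lambda(\phi_i(\omega^r\mbe_l))\frac{z^r}{r!}. \]
A quasipolynomial is a linear combination of functions $z^ke^{az}$. For $t\neq0$, the next proof follows the method of \cite{KaRa,BKLY,GHL}.

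\begin{proposition}\label{crit}
For all $t$ and $\mathbf c$, the module $L(\lambda)$ is quasi-finite if and only if the series
\[ D_{i,l}(z)-D_{i+1,l}(z)\quad(1\le i<n)\qquad\text{and}\qquad D_{n,l}(z)-e^{tz}D_{1,l+1}(z) \]
are quasipolynomials for every $l$.
\end{proposition}

\begin{proof}
An element $x\in\g_{-1}$ kills the highest weight vector if and only if $\lambda([\g_1,x])=0$. For $f,g\in\C[\omega]$, the brackets to consider are
\begin{align*}
[E_{i,i+1}(f\mbe_l),E_{i+1,i}(g\mbe_l)]&=\phi_i(fg\mbe_l)-\phi_{i+1}(fg\mbe_l),\\
[E_{n1}(f\mbe_lv),E_{1n}(ug\mbe_l)]&=\phi_n(h(\omega)\mbe_l)-\phi_1(h(\omega+t)\mbe_{l+1}),
\end{align*}
where $h=(t+\tilde c_l-\omega)fg$. A linear form on $\C[\omega]$ kills a non-zero ideal exactly when its exponential generating series is a quasipolynomial. So our condition says that $\dim L(\lambda)_{-1}<\infty$, and it is necessary.

Assume it now. By the PBW theorem, it suffices to show that the annihilator $A_k\subset\g_{-k}$ of the highest weight vector has finite codimension for each $k>0$.

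Let $t\neq0$. Put $B=\g_0\cong\C[\omega]^{nd}$ and $y=E_{1n}(u)+\sum_iE_{i+1,i}(1)$. Then $\g_{-k}=By^k$, and $yb=\sigma(b)y$ for an automorphism $\sigma$ of $B$. The power $\sigma^{nd}$ is the translation $\omega\mapsto\omega+dt$, so $1-\sigma^k$ is surjective. Since $[b,b'y^k]=(b-\sigma^kb)b'y^k$, each $A_k$ is a $B$-submodule.

Suppose that $fy\in A_1$ and $f'y^k\in A_k$, where $f$ and $f'$ are not zero divisors. Then $A_{k+1}$ contains
\[ [bfy,f'y^k]-b[fy,f'y^k]=(b-\sigma^kb)f'\sigma^k(f)y^{k+1} \]
for all $b\in B$. We conclude by induction.

Let $t=0$, so that $\omega$ is central. There is a non-zero $f\in\C[\omega]$ such that, for every $g\in\C[\omega]$, the number $\lambda(\phi_i(fg\mbe_l))$ does not depend on $(i,l)$. Consider the ideal of $\g$ spanned by the $E_{ij}(f\sH)$ and the $[E_{ij}(f\sH),E_{ji}(\sH)]$. Its degree zero part is spanned by elements $\phi_i(fg\mbe_l)-\phi_j(fg\mbe_{l'})$, on which $\lambda$ vanishes. So this ideal kills $L(\lambda)$. By lemma \ref{ideal}, so do the elements of $\phi_i(f\sH)$ of negative degree. Finally, $\sH/f\sH$ has finite dimensional pieces.
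\end{proof}

\begin{remark}
For $t=1$, the statement of \cite[theorem 7.9]{GHL} requires only that $D_{i,l}-D_{1,l}$ and $(1-e^{dz})D_{1,l}$ be quasipolynomials. The condition linking $l$ and $l+1$ appears in its proof, and it cannot be left out when $d\ge2$. For instance, take $D_{i,0}=(1-e^z)/(1-e^{dz})$ for all $i$, and $D_{i,l}=0$ for $l\neq0$. Then $D_{n,0}-e^zD_{1,1}$ has poles, so it is not a quasipolynomial.
\end{remark}

\subsection{The list of irreducible quasi-finite modules}

For $a\in\C$, let $V_a$ be the $\sH$-module with basis $x_m$, $m\in\Z$, and action
\[ \mbe_lx_m=\delta_{l\equiv m}\,x_m,\qquad ux_m=x_{m+1},\qquad vx_m=(a+tm+\tilde c_{m-1})x_{m-1}. \]
When $t+\tilde c_l-\tilde c_{l-1}=0$, let $\epsilon_l:\sH\to\C$ be the homomorphism sending $u,v$ to $0$ and $\mbe_l$ to $1$.

\begin{theorem}\label{rankone}
Let $n\ge2$, and let $d$, $t$ and $\mathbf c$ be arbitrary. The irreducible quasi-finite $\gl_n(\sH_{t,\mathbf c}(\Gamma))$-modules are the following:
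\begin{enumerate}
\item the modules $L(\lambda)$ of proposition \ref{crit} and their graded duals;
\item if $t\neq0$, the modules $F\ot(\C^n\ot V_a)$ and their graded duals, where $a+tm+\tilde c_{m-1}\neq0$ for all $m\in\Z$;
\item if $t=0$, the loop modules;
\item if $n=2$, the modules $F\ot\mathcal D_{\epsilon_l}$, where $t+\tilde c_l-\tilde c_{l-1}=0$, $F$ is graded and $\epsilon_l(I_F)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply theorem \ref{main}. The $\epsilon_l$ are the only graded homomorphisms $\sH\to\C$. Let $V$ be a two-sided irreducible graded $\sH$-module with finite dimensional pieces. Its non-zero pieces are irreducible over the commutative algebra $\sH_0$, so they are one dimensional. As $V$ is irreducible and two-sided, $u$ and $v$ are bijective. The defining relations then give $V\cong V_a$ with $a$ as in (2), and these $V_a$ are irreducible. The right modules are their graded duals.
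\end{proof}

\subsection{Integrable modules in category $\mathcal O$}

Let $t\neq0$. The category $\mathcal O$ of \cite{GHL} consists of the finitely generated $\fsl_n(\sH)$-modules on which $\fsl_n(v\C[v])$ acts locally nilpotently. No grading is assumed.

There are $d$ irreducible left $\sH$-modules $V$, and $d$ irreducible right $\sH$-modules $W$, which contain a non-zero vector killed by $v$. They are graded and bounded above, and their pieces have dimension at most one.

\begin{corollary}
The irreducible integrable modules in $\mathcal O$ are exactly the irreducible subquotients of the tensor products of these modules $\C^n\ot V$ and $\C^{n*}\ot W$. Each of them is the restriction of a quasi-finite $L(\lambda)$.
\end{corollary}

\begin{proof}
These subquotients are clearly integrable and lie in $\mathcal O$. Conversely, let $M'$ be an irreducible integrable module in $\mathcal O$. The $\g$-module induced from $M'$ is cyclic and has the same weights as $M'$. An irreducible quotient $M$ of it contains $M'$. Write $T_M=T_F\ot X^G$.

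For $j>0$, the operator $\phi_1(v^j)-\phi_n(v^j)$ is nilpotent on $T_F$ and locally nilpotent on $T_M\cap M'\neq0$. So the power sums of $v^{(1)},\dots,v^{(p+q)}$ are all nilpotent on some non-zero vector of $X$. The same then holds for each $v^{(k)}$. Thus $X$ contains an eigenvector of $\Gamma^{p+q}$ killed by all the $v^{(k)}$, and this vector spans an $\sH_0^{p,q}$-submodule.

Apply lemma \ref{clifford} and the description of $F$ in section \ref{examples}. Up to a character of $\g$, the module $M$ is a subquotient of a tensor product as in the statement. In particular it is a quasi-finite $L(\lambda)$. Since $\g_k\subset\fsl_n(\sH)$ for $k\neq0$, the module $L(\lambda)$ is irreducible over $\fsl_n(\sH)$. Hence $M'=M$.
\end{proof}

\section{Further questions}\label{further}

The explicit lists of theorem \ref{main} do require a hypothesis on $R$. Let $Z$ be a vector space of finite dimension at least two. Let $R=T(Z)\times T(Z^*)$ be the product of the tensor algebras, with $Z$ in degree $1$ and $Z^*$ in degree $-1$. Put
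\[ N=\bigoplus_{k>0}Z^{*\ot k}\ \oplus\ \C\ \oplus\ \bigoplus_{k>0}Z^{\ot k}. \]
Let $z\in Z$ act on $Z^{\ot k}$, $k\ge0$, by left multiplication, and on $Z^{*\ot k}$, $k>0$, by contraction with the last factor. Let $Z^*$ act symmetrically. The two actions commute. Every non-zero homogeneous vector can be contracted to a non-zero scalar, so $N$ is an irreducible graded $T(Z)\ot T(Z^*)$-module.

Hence $\C^n\ot\C^n\ot N$ is a two-sided irreducible quasi-finite $\gl_n(R)$-module. It has exponential growth, so it is neither a loop module nor a module $F\ot\mathcal D_\epsilon$. Both factors of $R$ act faithfully, so it is not of the form $F\ot(\C^n\ot V)$ or $F\ot(\C^{n*}\ot W)$ either. We do not know whether such examples exist when $R$ has finite Gelfand-Kirillov dimension. Our method uses the roots of $\fsl_n$ and does not cover $n=1$.

\end{document}
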